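\documentclass{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Flim}{F_{\mathrm{lim}}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tV}{\widetilde{\mathcal{V}}}
\DeclareMathOperator{\coker}{coker}

\title{Irregular and limiting Hodge numbers via a Koszul complex}
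\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a regular function $f$ on a smooth quasi-projective complex variety $U$, Qin and Zhang identified the irregular Hodge numbers of $(U,f)$ with the limiting Hodge numbers of $\HH^*(U,f^{-1}(t))$ at $t=\infty$. We give a short proof of their theorem in full generality, by showing that one morphism of coherent sheaves computes both sets of numbers. A Koszul complex takes the place of the Fourier transform and the stationary phase formula, and only classical Hodge theory is needed. The $E_1$-degeneration theorem of Esnault, Sabbah, and Yu is not used, and follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Consider a regular function $f\colon U\to\bb{A}^1$ on a smooth quasi-projective complex variety of pure dimension $n$, and its \emph{twisted de Rham cohomology}
\[
  \HH^i_{\dR}(U,f)=\bb{H}^i\bigl(U,(\Omega_U^\bullet,\dd+\dd f\wedge)\bigr).
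\]
Extending a construction of Deligne for curves, Yu \cite{Yu14} equipped this space with a decreasing filtration $F_{\irr}^\bullet$ having rational jumps. The \emph{irregular Hodge numbers} are the multiplicities of the jumps:
\[
  h^\gamma_{\irr}(U,f,i)=\dim\gr^\gamma_{F_{\irr}}\HH^i_{\dR}(U,f).
\]

\subsection{Main result}
Put $U_t=f^{-1}(t)$, and write $\HH^i(U,U_t)$ for the singular cohomology of the pair with complex coefficients. A comparison theorem of Deligne--Malgrange \cite{DMR07}, Dimca--Saito \cite{DS93}, and Sabbah \cite[Thm.~1.1]{Sab96}, which involves no Hodge theory, gives
\begin{equation}\label{eq:betti}
  \dim\HH^i_{\dR}(U,f)=\dim\HH^i(U,U_t)\qquad\text{for all $i$ and $|t|\gg0$.}
\end{equation}
The space on the right is the sum of the generalized eigenspaces $\HH^i(U,U_t)_\lambda$ of the monodromy around $t=\infty$, and each of them carries a limiting Hodge filtration $\Flim^\bullet$ (see \S\ref{ss:limit} for the conventions). Qin and Zhang refined \eqref{eq:betti} as follows.

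\begin{thm}[{\cite[Thm.~1.1.1]{QZ26}}]\label{thm:main}
Let $i,p\in\bb{Z}$, $\alpha\in[0,1)$, and $\lambda=\exp(-2\pi\ii\alpha)$. Then
\[
  h^{p+\alpha}_{\irr}(U,f,i)=\dim\gr^p_{\Flim}\HH^i(U,U_t)_\lambda .
\]
\end{thm}

Their proof turns the direct image of $\bb{Q}_U$ into an exponential mixed Hodge structure, applies the Fourier--Laplace transform, and extends the filtered stationary phase formula of Sabbah--Yu \cite{SY19}. That formula rests on results of Sabbah \cite{Sab06,Sab10} obtained with twistor $\mathcal{D}$-modules.

The proof given here starts from Yu's definition. On a graded piece of his filtered complex, $\dd$ acts by zero, and what remains is a truncated Koszul complex of $\dd f/f$. It therefore reduces to a single map $r$ of coherent sheaves. In cohomology, $r$ induces the $(p,\lambda)$-component of the restriction $\HH^*(U)\to\HH^*(U_t)$. This yields the inequality $\leq$ in Theorem~\ref{thm:main}, and \eqref{eq:betti} forces equality.

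Besides \eqref{eq:betti}, we use only the classical construction of the right-hand side: Deligne's mixed Hodge theory, semistable reduction, and the limits of Steenbrink--Zucker and El Zein. Nothing about the irregular Hodge filtration is assumed beyond its construction. In particular, we also get a new proof of the main theorem of Esnault, Sabbah, and Yu \cite{ESY17}.

\begin{cor}[\ref{cor:degeneration}]
The spectral sequence of the irregular Hodge filtration degenerates at $E_1$.
\end{cor}

\subsection{Earlier comparisons with classical Hodge theory}
The closest precedent for our method is M.~Saito's Appendix~E to \cite{ESY17}. Using Steenbrink's results \cite{Ste76,Ste77}, he proves the degeneration at integral indices and, when the pole divisor of $f$ is reduced, relates the Kontsevich complex to nearby cycles at infinity. For proper Landau--Ginzburg models with reduced pole divisor, Harder \cite{Har21} and Shamoto \cite{Sha18} compared the Hodge numbers of Katzarkov--Kontsevich--Pantev \cite{KKP17} with those of $\HH^*(U,U_t)$ and of its limit. Harder and Lee \cite[Prop.~2.6]{HL25} treat non-degenerate models without fractional jumps.

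The individual tools are also borrowed. The exactness of the Koszul complex of $\dd f$ along the poles is used in \cite[Prop.~1.3]{Yu14} and \cite[\S1.4]{ESY17}. Deducing degeneration for $\dd+\dd f$ from an untwisted statement by counting dimensions is Kontsevich's strategy, see \cite[\S1.5]{ESY17}. Separating monodromy eigenvalues on a cyclic cover goes back to \cite{Ste77}, see also \cite[\S3]{EV92}. What we add is to apply these tools to each graded piece of the rationally indexed filtration, in place of the Kontsevich complexes. Every jump is then matched with one eigenvalue, whatever the pole orders and the horizontal boundary.

\subsection{Organization}
Section~\ref{s:prelim} fixes the definitions and states the classical results that we use. Section~\ref{s:graded} expresses the graded pieces of both filtrations through the map $r$. Section~\ref{s:comparison} deduces Theorem~\ref{thm:main} and ends with two examples.

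\section{Preliminaries}\label{s:prelim}

We may assume that $U$ is connected. If $f$ is constant, then $U_t$ is empty for large $|t|$, and both filtrations in Theorem~\ref{thm:main} are by definition the Hodge filtration of $\HH^i(U)$. So let $f$ be non-constant.

\subsection{Logarithmic forms}
Choose a smooth projective compactification $X$ of $U$ such that $D=X-U$ is a simple normal crossing divisor and $f$ extends to a morphism $g\colon X\to\bb{P}^1$. Let $P=g^*(\infty)=\sum e_jP_j$ be the pole divisor, and abbreviate $\Omega^k=\Omega^k_X(\log D)$. By GAGA we may compute in the analytic topology.

Let $s=1/t$ be the coordinate at $\infty$. We also write $s$ for its pull-back $1/f$. Fix a disc $\Delta$ around $s=0$, so small that $X$ and all intersections of components of $D$ are smooth over $\Delta^*=\Delta-\{0\}$, and put $X_\Delta=g^{-1}(\Delta)$.

The section $\theta=\dd s/s$ of $\Omega^1$ vanishes nowhere on $X_\Delta$. Away from $P$ this follows from the choice of $\Delta$. At a point of $P$ we have $s=x_1^{e_1}\cdots x_\ell^{e_\ell}$ in coordinates adapted to $D$, so $\theta=\sum e_j\,\dd x_j/x_j$. Thus $\theta$ is locally part of a basis of $\Omega^1$. It follows that the sheaves
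\[
  \Omega^p_{\rel}=\Omega^p/\theta\wedge\Omega^{p-1}
\]
on $X_\Delta$ are locally free, and that the Koszul complex
\begin{equation}\label{eq:koszul}
  0\to\Omega^p_{\rel}\xrightarrow{\theta\wedge}\Omega^{p+1}\xrightarrow{\theta\wedge}\Omega^{p+2}\xrightarrow{\theta\wedge}\cdots
\end{equation}
is exact and locally split.

For $\beta\in\bb{R}$ and sufficiently small $\epsilon>0$, set
\[
  L_\beta=\cc{O}_X(-\lceil\beta P\rceil),\qquad G_\beta=L_\beta/L_{\beta+\epsilon}.
\]
The sheaf $G_\beta$ is supported on $P$, and multiplication by $s$ is an isomorphism $G_\beta\to G_{\beta+1}$. If $N$ is a common multiple of the $e_j$, then $G_\beta=0$ for $\beta\notin\frac1N\bb{Z}$, and $G_{a/N}=L_{a/N}/L_{(a+1)/N}$ for $a\in\bb{Z}$.

\subsection{The irregular Hodge filtration}
By \cite[Cor.~1.4]{Yu14}, see also \cite[\S1.2]{ESY17}, the space $\HH^i_{\dR}(U,f)$ is the $i$-th hypercohomology of
\[
  K=\bigl[\cc{O}_X\to\Omega^1(P)\to\Omega^2(2P)\to\cdots\bigr],
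\]
with differential $\dd+\dd f\wedge$. For $\gamma\geq0$, define a subcomplex $F^\gamma K$ by
\begin{equation}\label{eq:yu}
  F^\gamma K^k=
  \begin{cases}
    \Omega^k(\lfloor(k-\gamma)P\rfloor)=\Omega^k\otimes L_{\gamma-k}& k\geq\gamma,\\
    0& k<\gamma.
  \end{cases}
\end{equation}
This is a finite filtration of $K=F^0K$, with graded pieces $\gr^\gamma_FK=F^\gamma K/F^{\gamma+\epsilon}K$. The subspace $F^\gamma_{\irr}\HH^i_{\dR}(U,f)$ is the image of $\bb{H}^i(X,F^\gamma K)$ for $\gamma\geq0$, and the whole space for $\gamma\leq0$. This is the original definition of the filtration studied in \cite{QZ26}, as recalled in \S2.4 there.

\subsection{Limiting mixed Hodge structures}\label{ss:limit}
As $s=1/t$ varies in $\Delta^*$, the sequence
\begin{equation}\label{eq:pair}
  \HH^{i-1}(U)\to\HH^{i-1}(U_t)\to\HH^i(U,U_t)\to\HH^i(U)\to\HH^i(U_t)
\end{equation}
is an exact sequence of admissible variations of mixed Hodge structure, in which $\HH^*(U)$ is constant. Its limit at $s=0$ is an exact sequence of mixed Hodge structures \cite{SZ85,ElZ86}. We recall how the limiting Hodge filtration is defined.

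Let $V$ be the space of multivalued flat sections of one of these variations. Let $T$ be its monodromy along a loop that is counterclockwise \emph{in the coordinate $s$}, and let $T_u$ be the unipotent part of $T$. Choose $N$ with $T^N$ unipotent, and let $\pi\colon\tD\to\Delta$ be the cover $s=\sigma^N$, with group $\mu_N$. The sections
\[
  \tilde v=\exp\Bigl(-\frac{\log s}{2\pi\ii}\log T_u\Bigr)v\qquad(v\in V)
\]
are single-valued on $\tD^*$. They generate the \emph{canonical extension} $\tV$, a vector bundle on $\tD$, and identify $V$ with $\tV/\sigma\tV$. The Hodge bundles extend uniquely to subbundles of $\tV$, whose fibers at $0$ form $\Flim^\bullet V$.

The group $\mu_N$ acts on $\tV$ and preserves these subbundles. If $v\in V_\lambda$ with $\lambda=\exp(-2\pi\ii a/N)$, then $\sigma^a\tilde v$ is single-valued on $\Delta^*$, that is, $\mu_N$-invariant. Hence
\begin{equation}\label{eq:character}
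  V_\lambda=\text{the part of $\tV/\sigma\tV$ on which $\mu_N$ acts as it does on $\sigma^{-a}$.}
\end{equation}
Multiplication by $\sigma^a$, for $0\leq a<N$, identifies this filtered space with the graded piece of index $a/N$ of the Kashiwara--Malgrange filtration, denoted by $\psi_{1/t,\lambda}$ in \cite{QZ26}.

\subsection{Semistable models}\label{ss:semistable}
We apply semistable reduction \cite[Ch.~II, \S3]{KKMS73} to $g$ at $\infty$. It provides a common multiple $N$ of the $e_j$ and, with $\tD$ as above, a projective toroidal modification $Y$ of the normalization of $X_\Delta\times_\Delta\tD$. The modification is an isomorphism over $\tD^*$, the space $Y$ is smooth, and its fiber over $0$ is a reduced simple normal crossing divisor. Denote the projections by
\[
  \rho\colon Y\to X_\Delta,\qquad h\colon Y\to\tD,\qquad\text{so that }g\rho=\pi h.
\]
Over a chart where $s=x_1^{e_1}\cdots x_\ell^{e_\ell}$, the map $\rho$ is, on each component, the product of a proper generically finite toric morphism in $x_1,\dots,x_\ell$ with the identity in the other coordinates. Consequently $E=\rho^{-1}(D)$ is a simple normal crossing divisor, and
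\begin{equation}\label{eq:toric}
  \Omega^1_Y(\log E)=\rho^*\Omega^1,\qquad \mathrm{R}^k\rho_*\cc{O}_Y=0\quad(k>0),
\end{equation}
the latter because toric singularities are rational \cite[Ch.~I, \S3]{KKMS73}. On such a model the limit of $\HH^i(U_t)$ has its standard description.

\begin{thm}[{\cite{Ste76}, \cite[\S5]{SZ85}; see also \cite[\S\S6--7]{IKN05}}]\label{thm:SZ}
The pull-back to $\tD^*$ of the variation $\HH^i(U_t)$ has unipotent monodromy, and its canonical extension is $\mathrm{R}^ih_*\Omega^\bullet_{Y/\tD}(\log E)$. The sheaves $\mathrm{R}^qh_*\Omega^p_{Y/\tD}(\log E)$ are locally free. The spectral sequence of the stupid filtration, which has these sheaves as its $E_1$-terms, degenerates at $E_1$ and induces the extended Hodge filtration.
\end{thm}

\section{Graded pieces of the two Hodge filtrations}\label{s:graded}

Throughout this section we fix an integer $p\geq0$ and $\alpha\in[0,1)$, and put $\lambda=\exp(-2\pi\ii\alpha)$. Define a morphism of coherent sheaves on $X$ by
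\[
  r\colon A\to B,\qquad
  A=\begin{cases}\Omega^p&\alpha=0,\\0&\alpha\neq0,\end{cases}
  \qquad B=\Omega^p_{\rel}\otimes G_\alpha .
\]
For $\alpha=0$ we have $G_0=\cc{O}_{P_{\mathrm{red}}}$, and $r$ is the quotient map. We write $r^q\colon\HH^q(X,A)\to\HH^q(X,B)$ for the induced maps.

\subsection{The irregular side}

\begin{prop}\label{prop:irregular}
The complex $\gr_F^{p+\alpha}K$ is quasi-isomorphic to $[A\xrightarrow{r}B]$, placed in degrees $p$ and $p+1$.
\end{prop}

\begin{proof}
By \eqref{eq:yu}, the complex $\gr_F^{p+\alpha}K$ is
\[
  A\to\Omega^{p+1}\otimes G_{\alpha-1}\to\Omega^{p+2}\otimes G_{\alpha-2}\to\cdots,
\]
with $A$ in degree $p$. Each $L_\beta$ is locally generated by a monomial in the equations of the components of $D$. So $\dd$ maps $\Omega^k\otimes L_\beta$ into $\Omega^{k+1}\otimes L_\beta$, whose image in $\Omega^{k+1}\otimes G_{\beta-1}$ is zero. The differential above is therefore $\dd f\wedge=-s^{-1}\theta\wedge$. Multiplying the term of degree $p+m$ by $(-s)^m$, we obtain the isomorphic complex
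\[
  A\xrightarrow{\theta\wedge}\Omega^{p+1}\otimes G_\alpha\xrightarrow{\theta\wedge}\Omega^{p+2}\otimes G_\alpha\xrightarrow{\theta\wedge}\cdots.
\]
The sequence \eqref{eq:koszul} is locally split, so it stays exact when tensored with $G_\alpha$. Hence our complex is exact in degrees $>p+1$, and $\theta\wedge$ identifies $B$ with its sheaf of cocycles of degree $p+1$. Under this identification the first arrow is $r$.
\end{proof}

\subsection{The classical side}

\begin{prop}\label{prop:classical}
For every $q$, the map $r^q$ is isomorphic to the restriction map
\[
  \gr^p_F\HH^{p+q}(U)_\lambda\to\gr^p_{\Flim}\HH^{p+q}(U_t)_\lambda .
\]
\end{prop}

\begin{proof}
The monodromy on $\HH^{p+q}(U)$ is trivial, so the source is $\HH^q(X,A)$ by \cite[Cor.~3.2.13]{Del71}. To compute the target, take $N$ and $Y$ as in \S\ref{ss:semistable}. If $\alpha\notin\frac1N\bb{Z}$, then $A=B=0$, and the target vanishes because $T^N$ is unipotent. We treat the values $\alpha=a/N$, $0\leq a<N$, simultaneously.

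The algebra $\rho_*\cc{O}_Y$ is the normalization of $\cc{O}_{X_\Delta}[\sigma]/(\sigma^N-s)$, and is the sum of its $\mu_N$-eigensheaves. For a meromorphic function $\varphi$ on an open subset of $X_\Delta$, the element $\sigma^{-a}\varphi$ is integral if and only if its $N$-th power $s^{-a}\varphi^N$ is holomorphic, that is, $\varphi\in L_{a/N}$. Therefore
\begin{equation}\label{eq:cover}
  \rho_*\cc{O}_Y=\bigoplus_{a=0}^{N-1}\sigma^{-a}L_{a/N},
  \qquad
  \rho_*\cc{O}_Y/\sigma\rho_*\cc{O}_Y=\bigoplus_{a=0}^{N-1}\sigma^{-a}G_{a/N}.
\end{equation}
The second formula follows from the first, since $\sigma L_0=\sigma^{-(N-1)}L_1$.

As $\rho^*\theta=N\,\dd\sigma/\sigma$, \eqref{eq:toric} gives $\Omega^p_{Y/\tD}(\log E)=\rho^*\Omega^p_{\rel}$. By Theorem~\ref{thm:SZ}, the sheaf $\cc{E}^q=\mathrm{R}^qh_*\rho^*\Omega^p_{\rel}$ is thus a vector bundle with fiber $\gr^p_{\Flim}\HH^{p+q}(U_t)$ at $0$. The projection formula, \eqref{eq:toric}, and \eqref{eq:cover} give
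\[
  \pi_*\cc{E}^q=\bigoplus_{a=0}^{N-1}\sigma^{-a}\,\mathrm{R}^qg_*(\Omega^p_{\rel}\otimes L_{a/N}).
\]
The group $\mu_N$ acts on the $a$-th summand as it does on $\sigma^{-a}$. Indeed, this holds over $\Delta^*$, where $Y$ is the base change of $X_\Delta$, and hence everywhere because $\cc{E}^q$ has no torsion.

Since $\cc{E}^{q+1}$ has no torsion either, the long exact sequence for multiplication by $\sigma$ on $\rho^*\Omega^p_{\rel}$ yields
\[
  \cc{E}^q/\sigma\cc{E}^q
  =\HH^q\bigl(Y,\rho^*\Omega^p_{\rel}\otimes\cc{O}_Y/\sigma\cc{O}_Y\bigr)
  =\bigoplus_{a=0}^{N-1}\sigma^{-a}\,\HH^q(X,\Omega^p_{\rel}\otimes G_{a/N}),
\]
where the second equality again uses \eqref{eq:toric} and \eqref{eq:cover}. The $a$-th summand here is the image of the $a$-th summand of $\pi_*\cc{E}^q$. By \eqref{eq:character}, we conclude that $\gr^p_{\Flim}\HH^{p+q}(U_t)_\lambda\cong\HH^q(X,B)$.

It remains to identify the map when $\alpha=0$. Pull-back of forms $\rho^{-1}\Omega^\bullet\to\Omega^\bullet_{Y/\tD}(\log E)$ respects the stupid filtrations. It induces a filtered map
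\[
  \HH^{p+q}(U)\otimes\cc{O}_{\tD}\to\mathrm{R}^{p+q}h_*\Omega^\bullet_{Y/\tD}(\log E),
\]
which over $\tD^*$ is restriction to the fibers. Its value at $0$ is therefore the limit of the restriction maps. On $\gr^p_F$ it comes from the inclusion of the summand $L_0=\cc{O}_{X_\Delta}$ in $\rho_*\cc{O}_Y$. Modulo $\sigma$ this inclusion becomes the quotient map $L_0\to G_0$, so the limit is $r^q$.
\end{proof}

\section{Comparison of the Hodge numbers}\label{s:comparison}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Morphisms of mixed Hodge structures are strict for the Hodge filtration \cite[Thm.~2.3.5]{Del71}. So the limit of \eqref{eq:pair} stays exact after taking $\gr^p_{\Flim}$ and then $\lambda$-parts. In particular, both sides of the theorem vanish for $p<0$. For $p\geq0$, Proposition~\ref{prop:classical} turns this sequence into
\[
  0\to\coker r^{i-p-1}\to\gr^p_{\Flim}\HH^i(U,U_t)_\lambda\to\ker r^{i-p}\to0,
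\]
while Proposition~\ref{prop:irregular} gives an exact sequence
\[
  0\to\coker r^{i-p-1}\to\bb{H}^i(X,\gr_F^{p+\alpha}K)\to\ker r^{i-p}\to0.
\]
As for any filtered complex, $\gr^\gamma_{F_{\irr}}\bb{H}^i(X,K)$ is a subquotient of $\bb{H}^i(X,\gr^\gamma_FK)$. Hence
\begin{equation}\label{eq:inequality}
  h^{p+\alpha}_{\irr}(U,f,i)\leq\dim\bb{H}^i(X,\gr_F^{p+\alpha}K)=\dim\gr^p_{\Flim}\HH^i(U,U_t)_\lambda .
\end{equation}
Sum over all $p\geq0$ and $\alpha\in[0,1)$. The left-hand sides add up to $\dim\HH^i_{\dR}(U,f)$ and the right-hand sides to $\dim\HH^i(U,U_t)$. These totals agree by \eqref{eq:betti}, so every inequality \eqref{eq:inequality} is an equality.
\end{proof}

\begin{cor}[{\cite[Thm.~1.2.2]{ESY17}}]\label{cor:degeneration}
The spectral sequence of $(K,F)$ degenerates at $E_1$. Equivalently, $\bb{H}^i(X,F^\gamma K)\to\HH^i_{\dR}(U,f)$ is injective for all $i$ and $\gamma\geq0$.
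\end{cor}

\begin{proof}
Equality in \eqref{eq:inequality} says that each $E_\infty$-term has the same finite dimension as the corresponding $E_1$-term.
\end{proof}

\begin{rmk}
The comparison \eqref{eq:betti} enters only in the last sentence of the proof of Theorem~\ref{thm:main}. A reader who prefers to quote the degeneration from \cite{ESY17} gets equality in \eqref{eq:inequality} directly, and then recovers \eqref{eq:betti} as a consequence.
\end{rmk}

\subsection{Examples}

\begin{exe}
Take $U=\bb{G}_m$ and $f=x^e$ with $e\geq1$, so that $X=\bb{P}^1$ and $P=e\cdot\infty$.
\begin{itemize}
  \item For $p=\alpha=0$, the map $r\colon\cc{O}_{\bb{P}^1}\to\bb{C}_\infty$ is an isomorphism on cohomology.
  \item For $p=0$ and $\alpha=a/e$ with $0<a<e$, we have $A=0$ and $B\cong\bb{C}_\infty$.
  \item For $p=1$ and $\alpha=0$, we have $A\cong\cc{O}_{\bb{P}^1}$ and $B=0$.
\end{itemize}
In all other cases $A=B=0$. The non-zero irregular Hodge numbers are thus $h^{a/e}_{\irr}(U,f,1)=1$ for $1\leq a\leq e$. The fractional jumps come from the reduced cohomology of the $e$ points of $U_t$, and the jump at $1$ comes from $\HH^1(\bb{G}_m)$.
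\end{exe}

\begin{exe}
Take $U=\bb{A}^2$ and $f=x^2+y^3$. Then $U_t$ is an elliptic curve minus a point, and $\HH^2(U,U_t)=\HH^1(U_t)$. Rescaling $x$ by $t^{1/2}$ and $y$ by $t^{1/3}$ shows that the class of $\dd y/x$, which spans $F^1$, is $s^{1/6}$ times a flat section. So $T$ acts by $\exp(-2\pi\ii/6)$ on $\gr^1_{\Flim}$, and by the conjugate eigenvalue on $\gr^0_{\Flim}$. Theorem~\ref{thm:main} places the jumps of $F_{\irr}$ at $7/6$ and $5/6$, the spectral numbers of the cusp. The opposite orientation of the loop would give $11/6$ and $1/6$, so the convention of \S\ref{ss:limit} matters.
\end{exe}

\end{document}
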